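# A short proof of the Fredholm formula and the critical limit for last-passage percolation in a layered environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berezin and Strahov proved that the last-passage time in a layered exponential environment has Fredholm-determinant distributions, and that it converges to the critical process of random matrix products. We give short, self-contained proofs of both theorems. The Fredholm formula comes directly from the last-passage recursion, without the RSK correspondence, Schur functions or point processes. The limit comes from dominated convergence, using two Taylor inequalities for the exponential function. The proof allows arbitrary column rates and needs no relation between the numbers of rows and columns.

## 1. Results

Let $n\ge1$, put $a_i=i-1$ for $1\le i\le n$, and let $b_1,b_2,\ldots>0$. Let $w_{i,m}$ be independent exponential variables of rate $a_i+b_m$. The last-passage time $X_i(m)$ from $(1,1)$ to $(i,m)$ satisfies
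$$
X_i(m)=\max\{X_{i-1}(m),X_i(m-1)\}+w_{i,m},\qquad X_0(m)=X_i(0)=0. \tag{1}
$$
Write $T(m)=X_n(m)$. Fix integers $0=m_0<m_1<\dots<m_N$, and set
$$
A(z)=\prod_{j=0}^{n-1}(z-j),\qquad B_k(z)=\prod_{m\le m_k}(z+b_m).
$$
For $k<l$, let $q_{kl}$ be the convolution of the functions $e^{-b_mu}1_{u>0}$ with $m_k<m\le m_l$. Its Laplace transform is $B_k/B_l$. For $x,y>0$ define
$$
K(k,x;l,y)=-1_{k<l}\,q_{kl}(y-x)+\oint\frac{d\sigma}{2\pi \mathrm i}\oint\frac{d\zeta}{2\pi \mathrm i}\,
\frac{A(\sigma)B_k(\zeta)}{A(\zeta)B_l(\sigma)}\,\frac{e^{y\sigma-x\zeta}}{\sigma-\zeta}. \tag{2}
$$
The contours are counterclockwise and lie outside each other. The $\sigma$-contour surrounds the zeros of $B_l$, and the $\zeta$-contour those of $A$.

For $s\in\mathbb R^N$, let $\Omega_s=\{(k,x):1\le k\le N,\ x>s_k\}$, with counting measure times Lebesgue measure. As in [BS], Fredholm determinants are given by their series:
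$$
\det(I-L)_s=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{\Omega_s^r}\det[L(z_p,z_{p'})]_{p,p'=1}^r\,dz_1\cdots dz_r .
$$

**Theorem 1.** *For $s_1,\dots,s_N>0$,*
$$
\mathbb P\big(T(m_k)\le s_k,\ 1\le k\le N\big)=\det(I-K)_s .
$$

For $0<t_1<\dots<t_N$, the extended critical kernel is
$$
K_{\mathfrak C}(k,x;l,y)=-1_{k<l}\frac{e^{-\frac{(y-x)^2}{2(t_l-t_k)}}}{\sqrt{2\pi(t_l-t_k)}}
+\int\frac{d\sigma}{2\pi \mathrm i}\int\frac{d\zeta}{2\pi \mathrm i}\,
\frac{e^{t_l\sigma^2/2}\,\Gamma(-\zeta)}{e^{t_k\zeta^2/2}\,\Gamma(-\sigma)}\,\frac{e^{y\sigma-x\zeta}}{\sigma-\zeta}. \tag{3}
$$
Here $\zeta$ runs counterclockwise around a thin half-strip containing $[0,\infty)$, and $\sigma$ runs up a vertical line to its left. The critical process $\mathfrak C$ is defined by $\mathbb P(\mathfrak C(t_k)\le s_k,\ 1\le k\le N)=\det(I-K_{\mathfrak C})_s$.

**Theorem 2.** *Let $n$, the $b_m$ and the $m_k$ depend on a parameter $\alpha\to\infty$. Suppose that*
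$$
n\to\infty,\qquad \min_{m\le m_N}b_m\to\infty,\qquad \sum_{m\le m_k}b_m^{-2}\to t_k\quad(1\le k\le N).
$$
*Put $\mu_k=\sum_{m\le m_k}b_m^{-1}$, and let $d_k=\log n+\mu_k+o(1)$. Then for every $s\in\mathbb R^N$,*
$$
\mathbb P\big(T(m_k)-d_k\le s_k,\ 1\le k\le N\big)\longrightarrow\det(I-K_{\mathfrak C})_s .
$$

### The layered model

In the model of Berezin and Strahov [BS], the columns come in blocks. In block $p$, the number $b_m$ runs through $\nu_p,\nu_p+1,\dots,\nu_p+\ell_p-1$. Their process is $\mathfrak T(r)=T(\ell_1+\dots+\ell_r)$. For $m_k=\ell_1+\dots+\ell_{r_k}$ we have
$$
A(z)=\frac{\Gamma(1+z)}{\Gamma(1-n+z)},\qquad B_k(z)=\prod_{p\le r_k}\frac{\Gamma(\nu_p+\ell_p+z)}{\Gamma(\nu_p+z)} .
$$
So (2) is their kernel; their infinite $\sigma$-loop can be closed because $y>0$. Thus **Theorem 1 contains [BS, Theorem 2.1]**, without its assumption $\ell_1\ge n$.

Now take $\nu_p=\nu$, $\ell_p=\ell$ and $r_k=\lfloor t_k\nu\rfloor$. Comparison with an integral and the trapezoid rule give
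$$
\sum_{b=\nu}^{\nu+\ell-1}\frac1{b^2}=\frac1\nu-\frac1{\nu+\ell}+O(\nu^{-2}),\qquad
\sum_{b=\nu}^{\nu+\ell-1}\frac1b=\log\frac{\nu+\ell}{\nu}+\frac{\ell}{2\nu(\nu+\ell)}+O(\nu^{-2}).
$$
Multiplying by $r_k$ and applying Theorem 2 gives the following.

**Corollary.** *If $n\to\infty$, $\nu\to\infty$ and $\ell/\nu\to\infty$, then the process*
$$
\mathfrak T(\lfloor t\nu\rfloor)-\log n-\lfloor t\nu\rfloor\Big(\log\frac{\nu+\ell}{\nu}+\frac{\ell}{2\nu(\nu+\ell)}\Big)+\frac1{2n},\qquad t>0,
$$
*converges to $\mathfrak C$ in finite-dimensional distributions.*

**This contains [BS, Theorem 2.2]**, which also assumes $n^{1+\delta}\le\nu$ and $\nu^{1+\delta}\le\ell$ for some $\delta>0$.

We have corrected two misprints in the arXiv text of [BS].

- The Meijer function printed in their Theorem 2.1 equals $e^{y-x}q_{kl}(y-x)$. It should be $q_{kl}(y-x)$, which is what their change of variables gives and what their Section 4.2 uses.
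- The limiting determinant in their Theorem 2.2 should be over $\mathbb R$, as in their definition of $\mathfrak C$, rather than $\mathbb R_{>0}$.

### Previous work and what is new

**The Fredholm formula.** The proof in [BS] applies RSK to geometric weights, obtains a Schur process, and passes to a limit of Schur functions. It then quotes the correlation kernel from Borodin, Gorin and Strahov [BGS]. For square arrays with general rates, the kernel (2) is already in Borodin and Péché [BP, Theorem 3]. Their route uses RSK, the Eynard–Mehta theorem, the inverse of a Cauchy matrix and a degeneration of parameters. For Theorem 1 we therefore claim only the proof as new.

The form of our determinant (6) is borrowed from the transition formulas of Warren [W], Johansson [J2], Dieker–Warren [DW], FitzGerald–Warren [FW] and Johansson–Rahman [JR]. The telescoping in Lemma 3(d) also appears in [JR]. We do not need those formulas. We check directly that one family of densities is preserved both by (1) and by imposing $T(m)\le s$. The final passage to a Fredholm determinant is standard algebra; compare [J1].

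**The limit.** The critical kernel is due to Akemann, Burda and Kieburg [ABK] and Liu, Wang and Wang [LWW]. The process was constructed by Ahn [A]. See [R, M] for recent Brownian limits, and [B] for the residue series of the kernel.

The only earlier proof for the layered model that I know is in [BS]. It develops uniform estimates for gamma functions and splits the $\sigma$-line into five ranges. The authors remark that relaxing their growth conditions would complicate the proof considerably.

Our new step is to integrate along the rays $\arg\sigma=\pm3\pi/4$. On these rays, every centred row factor and column factor has modulus at most one. A single majorant then works for all parameters, which also gives the greater generality of Theorem 2.

## 2. Fredholm determinants

We use three classical facts about bounded kernels on a finite measure space. See [AGZ, §3.4] for the first two; the third follows from the Cauchy–Binet formula.

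- **(F1)** By Hadamard's inequality, the series converges and is continuous under bounded pointwise convergence of kernels.
- **(F2)** $\det((I+L)(I+L'))=\det(I+L)\det(I+L')$.
- **(F3)** $\det(I-\sum_j u_j\otimes v_j)=\det[\delta_{hj}-\langle v_j,u_h\rangle]$ for finite sums, where $\langle v,u\rangle=\int vu$.

The series is unchanged by a conjugation $L(z,z')\mapsto f(z)L(z,z')/f(z')$. Hence these facts apply to kernels on $\Omega_s$ satisfying, for a fixed $\varepsilon>0$,
$$
|L(k,x;l,y)|\le C\,e^{\varepsilon(N-k)x}\,e^{-\varepsilon(N-l+1)y}. \tag{4}
$$
Indeed, conjugate by $e^{-\varepsilon(N-k)x}$ and use the finite measure $e^{-\varepsilon y}dy$. Since $x$ and $y$ are bounded below, a kernel $-1_{k<l}\,q_{kl}(y-x)+D(k,x;l,y)$ satisfies (4) as soon as
$$
|q_{kl}(u)|\le Ce^{-\varepsilon(N-k)u}\quad(u\in\mathbb R),\qquad |D(k,x;l,y)|\le Ce^{-\varepsilon Ny}. \tag{5}
$$

## 3. Proof of Theorem 1

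By (1), the vector $X(m)=(X_1(m),\dots,X_n(m))$ is a Markov chain. For $m\ge1$ it lies in $W=\{0<x_1<\dots<x_n\}$. A step with $b_m=b$ has density
$$
P_b(x,y)=\prod_{i=1}^n(a_i+b)\,e^{-(a_i+b)(y_i-\max\{x_i,\,y_{i-1}\})}\,1_{x_i<y_i},\qquad y\in W,\quad y_0=0 .
$$

We work with distributions $g=P(\partial)\delta+u$, where $P$ is a polynomial and $u$ is a locally bounded function supported in $[0,\infty)$. On $(0,\infty)$ we identify $g$ with $u$. For $s>0$, put $1_{\le s}\,g=P(\partial)\delta+1_{\le s}\,u$. The Laplace transform is $\hat g(z)=P(z)+\int_0^\infty e^{-zx}u(x)\,dx$.

Let $R_c=(\partial-c)^{-1}$ be convolution with $e^{cx}1_{x>0}$. It replaces $P(z)$ by $(P(z)-P(c))/(z-c)$, and
$$
R_cg(x)=e^{cx}\Big(P(c)+\int_0^xe^{-cy}u(y)\,dy\Big),\qquad x>0 .
$$
These operators commute, and $R_c-R_d=(c-d)R_cR_d$.

Call a row vector $g=(g_0,\dots,g_{n-1})$ of such distributions *admissible* if all its polynomials have degree at most $n-2$ (so they vanish if $n=1$). Define
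$$
F_i=R_{a_{i+1}}\cdots R_{a_n}g\quad(0\le i\le n),\qquad
p_g(x)=\det\big[e^{-a_ix_i}F_i(x_i)\big]_{i=1}^n\quad(x\in W). \tag{6}
$$
The bracket displays the $i$th row, and $F_n=g$. Admissibility ensures that $F_1$ has no $\delta$-part. On $(0,\infty)$, the function $e^{-a_ix}F_{i-1}$ is a primitive of $e^{-a_ix}F_i$.

Put $A_j(z)=A(z)/(z-j)$ and $g^0_j=A_j(\partial)\delta$ for $0\le j<n$. Then $R_{-b}g^0$ is admissible, and both $R_{-b}$ and $1_{\le s}$ preserve admissibility. We write $\doteq$ for equality up to a nonzero factor depending only on $n$ and the rates.

**Lemma 3.** *Let $b,s>0$, and let $g$ be admissible.*

(a) $P_b(0,x)\doteq p_{R_{-b}g^0}(x)$.

(b) $\int_Wp_g(x)P_b(x,y)\,dx\doteq p_{R_{-b}g}(y)$.

(c) $1_{x_n\le s}\,p_g(x)=p_{1_{\le s}g}(x)$.

(d) *If $g$ vanishes on $(s,\infty)$, then* $\int_Wp_g\doteq\det[\hat g_j(h)]_{h,j=0}^{n-1}$.

*Proof.* (a) For $g=R_{-b}g^0$, the entries of $F_1$ have Laplace transforms
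$$
\frac{A_j(z)}{(z-a_2)\cdots(z-a_n)(z+b)} .
$$
The $A_j$ form a basis of the polynomials of degree less than $n$. By partial fractions, a constant invertible change of columns therefore gives
$$
F_1(x)=(e^{a_2x},\dots,e^{a_nx},e^{-bx}).
$$
Since $F_i=(\partial-a_i)\cdots(\partial-a_2)F_1$, the matrix in (6) is now triangular. With $x_0=0$, its determinant is
$$
\doteq e^{-bx_n}\prod_{i=1}^ne^{-a_i(x_i-x_{i-1})}\doteq P_b(0,x).
$$

(b) Put $G_i=R_{-b}F_i$, so that $e^{bx}G_i$ is a primitive of $e^{bx}F_i$. Drop the constants $a_i+b$ from $P_b$, and move its $i$th factor into row $i$. Integrate in the order $x_n,\dots,x_1$.

For $i\ge2$, the variable $x_i$ ranges over $(x_{i-1},y_i)$. Split this interval at $y_{i-1}$, and put $\rho=e^{-b(y_i-y_{i-1})}$. The lower part contributes
$$
e^{-a_iy_i}\rho\,F_{i-1}(y_{i-1})-(\text{a scalar})\cdot F_{i-1}(x_{i-1}),
$$
and the upper part contributes
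$$
e^{-a_iy_i}\big(G_i(y_i)-\rho\,G_i(y_{i-1})\big).
$$
The multiple of $F_{i-1}(x_{i-1})$ is proportional to row $i-1$, so it can be discarded. The resolvent identity gives $F_{i-1}-G_i=(R_{a_i}-R_{-b})F_i=(a_i+b)G_{i-1}$. Row $i$ thus becomes
$$
e^{-a_iy_i}\big(G_i(y_i)+(a_i+b)\rho\,G_{i-1}(y_{i-1})\big),
$$
which no longer involves $x$.

The last integration, over $0<x_1<y_1$, turns row 1 into $e^{-a_1y_1}G_1(y_1)$, because $F_1$ has no $\delta$-part. Row operations from the top down now remove the terms $G_{i-1}(y_{i-1})$. What remains is $p_{R_{-b}g}(y)$.

(c) If $x_n>s$, the last row of $p_{1_{\le s}g}(x)$ vanishes. If $x_n\le s$, no row changes, since $F_i(x_i)$ depends only on the restriction of $g$ to $(-\infty,x_i]$.

(d) Integrate $x_i$ over $(x_{i-1},s)$ for $i=n,\dots,1$. As in (b), the lower endpoint contributes a multiple of row $i-1$, or zero if $i=1$. So row $i$ becomes $e^{-a_is}F_{i-1}(s)$.

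By partial fractions, $F_{i-1}$ is a linear combination of $R_{a_i}g,\dots,R_{a_n}g$ with nonzero first coefficient. Hence the integral is $\doteq\det[e^{-a_is}R_{a_i}g(s)]=\det[\hat g(a_i)]$. ∎

*Proof of Theorem 1.* Start with (a), apply (b) for each further column and (c) at each $m_k$, and finish with (d). This gives
$$
\mathbb P\big(T(m_k)\le s_k,\ 1\le k\le N\big)\doteq\det[\hat g_j(h)],\qquad
g=1_{\le s_N}\big(q_{N-1,N}*\cdots*1_{\le s_1}(q_{01}*g^0)\big). \tag{7}
$$

On $\Omega_s$, define $Q(k,x;l,y)=1_{k<l}\,q_{kl}(y-x)$ and
$$
\phi_j(k,x)=\frac{B_k(j)}{A'(j)}e^{-jx},\qquad
\psi_j(l,y)=(q_{0l}*g_j^0)(y)=\oint\frac{A_j(\sigma)}{B_l(\sigma)}e^{y\sigma}\frac{d\sigma}{2\pi \mathrm i}.
$$
Taking residues in $\zeta$ in (2) gives
$$
K=-Q+\sum_{j=0}^{n-1}\phi_j\otimes\psi_j. \tag{8}
$$
Since $Q^N=0$, we may set $u_j=(I+Q)^{-1}\phi_j=\sum_{r<N}(-Q)^r\phi_j$. The functions $\phi_j$ and $u_j$ are bounded, uniformly in $s_1,\dots,s_N>0$. If $N\varepsilon<\min_{m\le m_N}b_m$, then $q_{kl}(y)$ and $\psi_j(l,y)$ are $O(e^{-\varepsilon Ny})$ for $y>0$. Thus (5) holds for the kernels used below.

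In (7), write each $1_{\le s_k}$ as $1-1_{>s_k}$, expand, and multiply $\hat g_j(h)$ by $B_N(h)/A'(h)$. The term with no cutoff gives $A_j(h)/A'(h)=\delta_{hj}$. The term with cutoffs at $k_1<\dots<k_r$ gives
$$
(-1)^r\int_{x_p>s_{k_p}\ \forall p}\psi_j(k_1,x_1)\prod_{p=1}^{r-1}q_{k_pk_{p+1}}(x_{p+1}-x_p)\;\phi_h(k_r,x_r)\,dx_1\cdots dx_r .
$$
These terms sum to $\delta_{hj}-\langle\psi_j,u_h\rangle$. So the probability in (7) is a constant times $\det[\delta_{hj}-\langle\psi_j,u_h\rangle]$. Letting all $s_k\to\infty$ shows that the constant is $1$.

Finally, (8) gives $I-K=(I+Q)(I-\sum_ju_j\otimes\psi_j)$. We have $\det(I+Q)_s=1$, because in each matrix $[Q(z_p,z_{p'})]$ a row with the largest time index vanishes. Facts (F2) and (F3) finish the proof. ∎

## 4. Proof of Theorem 2

Let $E(z)=(1-z)e^z$. For $v\ge0$ we have $0<E(-v)\le1$, and Taylor's formula for $e^{\pm2v}$ gives
$$
|E(-v\pm \mathrm iv)|^2=(1+2v+2v^2)e^{-2v}\le1,\qquad
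|E(v\pm \mathrm iv)|^2=(1-2v+2v^2)e^{2v}\ge1. \tag{9}
$$
With $H_n=1+\frac12+\dots+\frac1n$, put
$$
\gamma_n(z)=\frac{(-1)^n\,n^zA(z)}{(n-1)!}=-z\,e^{(\log n-H_{n-1})z}\prod_{i=1}^{n-1}E(z/i).
$$
By the Weierstrass product for $\Gamma$, we have $\gamma_n(z)\to\gamma_\infty(z):=1/\Gamma(-z)$ locally uniformly.

For $c>0$, let $\Sigma_c=\{-\max(c,|\eta|)+\mathrm i\eta:\eta\in\mathbb R\}$, oriented upwards. It consists of a vertical segment and two rays. For an entire function $\beta$ and $j\ge0$, define
$$
\Phi^\beta_j(x)=1_{j<n}\frac{\beta(j)}{\gamma_n'(j)}e^{-jx},\qquad
\Psi^\beta_j(y)=\int_{\Sigma_c}\frac{\gamma_n(\sigma)\,e^{y\sigma}}{(\sigma-j)\beta(\sigma)}\frac{d\sigma}{2\pi \mathrm i},\qquad
q^\beta(u)=\int_{-c+\mathrm i\mathbb R}\frac{e^{u\sigma}}{\beta(\sigma)}\frac{d\sigma}{2\pi \mathrm i}.
$$

**Lemma 4.** *Fix $c,S>0$. Let $n\to\infty$ with $\alpha$, the value $n=\infty$ being allowed. Let $\beta(z)=\prod_mE(-z/b_m)$ be a finite or infinite product depending on $\alpha$, with $b_m\ge2c$ and $\sum b_m^{-2}<\infty$. Suppose that $\beta\to\beta_\infty$ locally uniformly. For the claims about $q^\beta$, suppose also that $\kappa=\sum_{m<m'}(b_mb_{m'})^{-2}$ is bounded away from $0$.*

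*Then for large $\alpha$, all $x,y\ge-S$ and all $u\in\mathbb R$,*
$$
|\Phi^\beta_j(x)|\le e^{jS}/j!,\qquad|\Psi^\beta_j(y)|\le Ce^{-cy},\qquad|q^\beta(u)|\le Ce^{-cu},
$$
*with $C$ independent of $\alpha$ and $j$. Each function converges locally uniformly to the same expression formed with $\gamma_\infty$ and $\beta_\infty$.*

*Proof.* The first bound holds because $0<\beta(j)\le1$ and
$$
|\gamma_n'(j)|=j!\,\frac{n^j(n-1-j)!}{(n-1)!}\ge j!,\qquad |\gamma_\infty'(j)|=j! .
$$
Convergence of $\Phi_j^\beta$ is immediate.

By Hurwitz's theorem, $1/\beta\to1/\beta_\infty$ locally uniformly off $(-\infty,-2c]$. So both integrands converge, and it remains to find integrable majorants.

On $\Sigma_c$ we have $|\sigma-j|\ge c$. On its vertical segment, the integrand of $\Psi^\beta_j$ is therefore $O(e^{-cy})$. For the rays $\sigma=-v\pm \mathrm iv$, $v\ge c$, fix $J$ with $H_J\ge S+2$. For $n>J$, (9) and the bound $H_{n-1}-\log n\le1$ give
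$$
|\beta(\sigma)|\ge1,\qquad
|\gamma_n(\sigma)|\le|\sigma|\,e^{v}\prod_{i\le J}|E(\sigma/i)|\le(1+2v)^{J+1}e^{-(S+1)v}.
$$
Also $|e^{y\sigma}|\le e^{-cy}e^{Sv}$. Hence the integrand is at most $c^{-1}e^{-cy}(1+2v)^{J+1}e^{-v}$ in modulus.

For $q^\beta$, use
$$
|\beta(-c+\mathrm i\eta)|^2=\beta(-c)^2\prod_m\Big(1+\frac{\eta^2}{(b_m-c)^2}\Big)\ge\beta(-c)^2(1+\kappa\eta^4).
$$
The integrand is thus at most $Ce^{-cu}/(1+\eta^2)$ in modulus. Dominated convergence completes the proof. ∎

*Proof of Theorem 2.* Put
$$
\beta_k(z)=\prod_{m\le m_k}E(-z/b_m)=e^{-\mu_kz}\frac{B_k(z)}{B_k(0)} .
$$
Since $\log E(-z)=-z^2/2+O(|z|^3)$ near $0$, the hypotheses give $\beta_k(z)\to e^{-t_kz^2/2}$ locally uniformly. For the product $\beta_l/\beta_k$ with $k<l$, summing over $m_k<m\le m_l$ gives
$$
2\kappa=\Big(\sum b_m^{-2}\Big)^2-\sum b_m^{-4}\longrightarrow(t_l-t_k)^2>0 .
$$

Fix $S>\max_k|s_k|$, and take $\alpha$ large. For $x,y\ge-S$, substitution in (8) gives
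$$
\frac{B_l(0)}{B_k(0)}K(k,x+\log n+\mu_k;\,l,y+\log n+\mu_l)
=-1_{k<l}\,q^{\beta_l/\beta_k}(y-x)+\sum_{j\ge0}\Phi_j^{\beta_k}(x)\Psi_j^{\beta_l}(y). \tag{10}
$$
In the first term we used Laplace inversion, with $c=N-k$. In the second we opened the $\sigma$-loop to $\Sigma_c$, with $c=N$. This is allowed because the integrand is a rational function times $e^{(y+\log n+\mu_l)\sigma}$, and $y+\log n+\mu_l>0$.

By Lemma 4, the kernels (10) satisfy (5) with $\varepsilon=1$, uniformly in $\alpha$, and they converge locally uniformly. The factor $B_l(0)/B_k(0)$ is a conjugation. The $o(1)$ in $d_k$ translates $x$ and $y$ by $o(1)$, which affects neither the bounds nor the limit. By Theorem 1 and (F1), the probability in Theorem 2 therefore converges to the Fredholm determinant of the limit of (10).

It remains to recognise this limit as (3). The first term tends to the Gaussian in (3), by Fourier inversion. The limit of $\Phi^{\beta_k}_j(x)$ is the residue of $\Gamma(-\zeta)e^{-t_k\zeta^2/2-x\zeta}$ at $\zeta=j$. The limit of $\Psi_j^{\beta_l}(y)$ is
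$$
\int_{\Sigma_N}\frac{e^{t_l\sigma^2/2+y\sigma}}{(\sigma-j)\Gamma(-\sigma)}\frac{d\sigma}{2\pi \mathrm i}.
$$
This integrand is entire. For $\sigma=-v+\mathrm i\eta$ with $0\le v\le|\eta|$ and $|\eta|\to\infty$, Stirling's formula bounds it by
$$
\exp\Big(\tfrac{t_l}{2}(v^2-\eta^2)-v\log|\eta|+O(|\eta|)\Big)\le\exp\Big(-\tfrac12|\eta|\log|\eta|+O(|\eta|)\Big).
$$
For the inequality, use the first term when $v\le|\eta|/2$ and the second otherwise. So $\Sigma_N$ can be straightened to the vertical line in (3). The sum over $j$ is then the evaluation of the $\zeta$-integral in (3) by residues. ∎

## 5. The three kernel limits of Berezin and Strahov

The two main theorems are now proved. Lemma 4 also gives the remaining results of [BS], Theorems 2.3–2.5, which concern kernels of matrix products.

Write $\mathcal K[n;\beta_k]$ for the right side of (10), now with $c=\frac12$. For fixed positive integers $\nu_p$, put $\theta_k(z)=\prod_{p\le k}\Gamma(\nu_p+z)^{-1}$. Write the spatial variables of the matrix kernels as $e^{-x},e^{-y}$, multiply by the Jacobian $e^{-y}$, and take residues in $\zeta$. The hard-edge kernel of [BS] becomes $\mathcal K[\infty;\theta_k]$. With $L_p=\nu_p+\ell_p$, their three theorems state the locally uniform limits
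$$
\begin{aligned}
\mathcal K[n;\theta_k]&\to\mathcal K[\infty;\theta_k] &&(n\to\infty),\\
\mathcal K\Big[n;\ \theta_k(z)\prod_{p\le k}\frac{\Gamma(L_p+z)}{\Gamma(L_p)L_p^{\,z}}\Big]&\to\mathcal K[\infty;\theta_k] &&(n,\ell_p\to\infty),\\
\mathcal K\Big[\infty;\ \Big(\frac{\Gamma(\nu)\,\nu^ze^{-z/(2\nu)}}{\Gamma(\nu+z)}\Big)^{\lfloor t_k\nu\rfloor}\Big]&\to K_{\mathfrak C} &&(\nu\to\infty).
\end{aligned}
$$
Here we have replaced their loop around the negative axis by $\Sigma_{1/2}$. For the left side of the second line, this is justified as in (10). For the other kernels, Stirling's formula and the reflection formula bound the integrand by $e^{-v\log v+O(v)}$ between the two contours, where $v=-\operatorname{Re}\sigma$.

To prove the three limits, note that by the Weierstrass product each $\beta_k$ above has the form $Ce^{dz}\prod_mE(-z/b_m)$ with $b_m\ge1$.

In the first two lines, $\beta_k\to\theta_k$ locally uniformly. Hence $C=\beta_k(0)$ and $d=\beta_k'(0)/\beta_k(0)$ converge, and $\lim C>0$. The ratio $\beta_l/\beta_k$ contains the factors with $b=\nu_l$ and $b=\nu_l+1$, so $\kappa$ is bounded away from $0$.

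In the third line, $C=1$ and
$$
d=\lfloor t_k\nu\rfloor\Big(\log\nu-\frac1{2\nu}-\frac{\Gamma'(\nu)}{\Gamma(\nu)}\Big)=O(1/\nu).
$$
The $b_m$ are the integers $\ge\nu$, each repeated $\lfloor t_k\nu\rfloor$ times. So $\beta_k\to e^{-t_kz^2/2}$ and $2\kappa\to(t_l-t_k)^2$, as in Section 4.

The factors $Ce^{dz}$ only conjugate the kernel and translate $x$ and $y$, by convergent amounts. Lemma 4 therefore gives all three limits. The condition $n^{1+\delta}\le\ell_p$ in [BS, Theorem 2.4] is not needed. ∎
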